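# A short proof of the Harper–Quick theorem on random generation of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harper and Quick proved that if $N$ lies in a prescribed chief tail of a finite group $G$ and $G/N$ is large, then $d\ge 2$ random elements that generate $G$ modulo $N$ generate $G$ with probability close to $1$. We prove the full theorem in about two pages from three standard facts. The argument also gives the rate of convergence, which is optimal up to a constant in the exponent.

## 1. Introduction

All groups are finite and all logarithms are to base $2$. Let $P_d(G)$ be the probability that $d$ independent uniform elements generate $G$. A chain $N_0>N_1>\dots>N_\ell=1$ is a *prescribed chief tail* of $G$ if every chief series of $G$ ends with it.

**Theorem 1** (Harper–Quick [HQ, Theorem 5]). *For every $\varepsilon>0$ there is $c>0$ with the following property. If $N$ is a term of a prescribed chief tail of $G$, $|G/N|\ge c$ and $d\ge2$, then*
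$$P_d(G)\ge(1-\varepsilon)\,P_d(G/N).$$

**Previous work.** Dixon [D], Kantor and Lubotzky [KL], and Liebeck and Shalev [LS] proved Dixon's conjecture that $P_2(T)\to1$ for simple groups $T$ as $|T|\to\infty$. Bhattacharjee [B] and Quick [Q] treated iterated wreath products. When $N$ is the unique minimal normal subgroup of a $d$-generated group $G$, Lucchini and Morini [LM] showed that $P_d(G)/P_d(G/N)\to1$ as $|N|\to\infty$; see also [DL]. The difficulty in Theorem 1 is that the errors must be summed over arbitrarily many chief factors.

To my knowledge, the only previous proof is the one in [HQ]. It has two main parts.

- The first bounds a maximal subgroup zeta function. It uses the O'Nan–Scott theorem, an analysis of product actions, and an explicit inequality for all almost simple groups. That inequality is checked family by family, with GAP and Magma for the small cases.
- The second shows that the composition lengths, or *widths*, of the non-Frattini chief factors in the tail grow at least linearly. It uses Clifford theory, a Feit–Tits argument, degrees of projective representations, and derived lengths of soluble linear groups.

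**What is new.** Two observations replace these parts.

1. For a chief factor $T^n$ with $T$ nonabelian simple, the random generators yield $n+1$ *independent* random automorphisms of $T$. This gives exponential decay in $n$ directly. Only a qualitative fact about almost simple groups is then needed, and small groups require no checking.
2. The abelian chief factors require no structure theory. The order of the quotient at least doubles at each step down the tail. Combined with the trivial bound $|\operatorname{Aut}S|\le|S|^{\log|S|}$, this already makes their errors summable.

We use no result of [HQ]. We do not recover their explicit zeta function bound or their theorem on widths, which are of independent interest. A few further lines give a rate of convergence, which [HQ] does not state.

**Theorem 2.** *There is an absolute constant $C$ such that, whenever $N$ is a term of a prescribed chief tail of $G$ and $d\ge2$,*
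$$P_d(G)\ge\Bigl(1-C\,2^{-\frac15\sqrt{\log|G/N|}}\Bigr)P_d(G/N).$$
*The constant $\frac15$ cannot be replaced by any constant greater than $1$.*

**Borrowed ideas.** Working one chief factor at a time and counting complements goes back to Gaschütz [G], and is also done in [HQ]. The three cases in Lemma 4 are the familiar ones from [AS]. The count in case (b) is related to [JP, Proposition 2.16], and the count in case (c) follows [DL] and [HQ]. Both are proved in full below. The spanning tree construction is Schreier's, and similar independence arguments are used for random automorphisms of trees [AV].

## 2. Three standard facts

Throughout, $T$ denotes a nonabelian simple group, identified with $\operatorname{Inn}T$. The classification of finite simple groups enters the proof of Theorem 1 only through the following facts.

**(F1)** *If $V$ is a faithful irreducible $\mathbb F_pQ$-module for a group $Q$, then $|H^1(Q,V)|\le|V|^{1/2}$* [GH, Theorem 1].

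**(F2)** *$\operatorname{Out}T$ is soluble, and $|\operatorname{Out}T|\le|T|^{1/2}$.* See [At]. In fact the exponent $1/4$ suffices unless $T=\mathrm{PSL}_3(4)$, where $|\operatorname{Out}T|=12$ [GMP, §7].

**(F3)** *Put*
$$z(T)=\max_{T\le A\le\operatorname{Aut}T}\ \sum_M|A:M|^{-2},$$
*where $M$ runs over the maximal subgroups of $A$ not containing $T$. Then $z(T)\to0$ as $|T|\to\infty$.*

Fact (F3) is the estimate behind Dixon's conjecture [KL, LS]. It can also be read off from published counts, as follows. The conjugacy class of $M$ contributes at most $1/|A:M|$ to the sum, and $|A:M|=|T:T\cap M|$.

- Let $T=\operatorname{Alt}(k)$ with $k$ large. Then $A$ has $k^{1+o(1)}$ classes of maximal subgroups [LMS, Corollary 5.3]. Every $M$ other than a point stabiliser has index at least $\binom k2$ [DM, Theorem 5.2A]. Hence $z(T)\le k^{-1+o(1)}$.
- Let $T$ be of Lie type, of untwisted rank $r$ over $\mathbb F_q$. Then $A$ has $O(r^6+r\log\log q)$ classes of maximal subgroups [GLT, Theorem 1.2]. Proper subgroups of $T$ have index at least $q^r/2$ [GMPS, Table 4]. Hence $z(T)=O\bigl((r\log q)^6q^{-r}\bigr)$.

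The finitely many remaining groups do not affect the limit.

## 3. One chief factor

Let $L$ be a group with a unique minimal normal subgroup $S$. Fix $d\ge2$ cosets of $S$ that generate $L/S$. Choose $x_1,\dots,x_d$ independently and uniformly from these cosets, and put $H=\langle x_1,\dots,x_d\rangle$. Then $HS=L$. We bound $\Pr(H\ne L)$.

A subgroup $U\le L$ meets each coset of $S$ in at most $|S\cap U|$ elements, so
$$\Pr(H\le U)\le|S:S\cap U|^{-2}.\tag{1}$$
Also, $S$ is generated by at most $\log|S|$ elements, so
$$\log|\operatorname{Aut}S|\le(\log|S|)^2.\tag{2}$$

**Lemma 3.** *If $S$ is abelian, then $\Pr(H\ne L)\le2^{-\frac12\sqrt{\log|L/S|}}$.*

*Proof.* The subgroup $H\cap S$ is normal in $HS=L$. So if $H\neq L$, then $H$ is a complement to $S$. We may therefore assume that $S$ has a complement $Q$.

The centraliser $C_Q(S)$ is normal in $QS=L$ and does not contain $S$, so it is trivial. Thus $S$ is a faithful irreducible $Q$-module. By (F1), the number of complements is
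$$|Z^1(Q,S)|\le|S|\,|H^1(Q,S)|\le|S|^{3/2}.$$
Hence $\Pr(H\ne L)\le|S|^{-1/2}$ by (1). Finally, $L/S\cong Q$ embeds in $\operatorname{Aut}S$, so $\log|S|\ge\sqrt{\log|L/S|}$ by (2). ∎

Put $\eta(T)=z(T)+22\,|T|^{-1/4}$. By (F3), $\eta(T)\to0$ as $|T|\to\infty$. In particular, $\eta$ is bounded.

**Lemma 4.** *If $S=T^n$, then $\Pr(H\ne L)\le\eta(T)\,(3/4)^{n-1}$.*

*Proof.* Since $C_L(S)=1$, we have
$$S\le L\le\operatorname{Aut}S=\operatorname{Aut}T\wr\operatorname{Sym}(n).$$
The groups $L$ and $H$ induce the same transitive group on $\{1,\dots,n\}$. Let $K$ be the stabiliser of $1$ in $L$, and let $\pi\colon K\to\operatorname{Aut}T$ be the homomorphism given by the first coordinate. Put
$$A=\pi(K),\qquad B=\pi(H\cap K),\qquad D=H\cap S.$$
Since $K=(H\cap K)S$, we have $A=BT$.

**Claim.** *There are fixed words $h_1,\dots,h_{n+1}$ in $x_1,\dots,x_d$, with values in $K$, such that $\pi(h_1),\dots,\pi(h_{n+1})$ are independent and each is uniform on a coset of $T$ in $A$.*

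Write $x_i=(x_{i1},\dots,x_{in})\sigma_i$. The permutations $\sigma_i$ are fixed. The $dn$ entries $x_{ij}$ are independent, and each is uniform on a fixed coset of $T$.

Form the directed multigraph on $\{1,\dots,n\}$ with an edge $j\to j\sigma_i$ labelled $x_{ij}$ for each pair $(i,j)$. It is connected, by transitivity. A closed walk at $1$ spells a word $h$ in the $x_i$ with value in $K$. By the multiplication rule of the wreath product, $\pi(h)$ is the product of the labels along the walk, a label being inverted when its edge is traversed backwards.

Fix a spanning tree. It omits $dn-(n-1)\ge n+1$ edges; choose $n+1$ of them. For each chosen edge, walk from $1$ to its start within the tree, cross it, and return to $1$ within the tree. The resulting word $h$ satisfies $\pi(h)=u\,x_{ij}\,v$, where $x_{ij}$ is the label of the chosen edge and $u,v$ depend only on the tree labels. Conditional on the tree labels, these $n+1$ elements are independent and uniform on cosets of $T$. The cosets do not depend on the values of the tree labels. This proves the claim.

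Suppose that $B=A$. Then $\pi(D)$ is a subgroup of $T$ normalised by $A$, so it is $1$ or $T$. Since $H$ normalises $D$ and is transitive, either $D=1$ or $D$ projects onto every factor of $T^n$. Moreover, $D=S$ implies $H=L$. So if $H\ne L$, one of the following three events occurs.

**(a) $B\ne A$.** Then all the $\pi(h_k)$ lie in some maximal subgroup $M$ of $A$ with $MT=A$. Such an $M$ contains a proportion $1/|A:M|$ of each coset of $T$ in $A$. By the claim, this event has probability at most
$$\sum_M|A:M|^{-(n+1)}\le2^{1-n}z(T).$$

**(b) $B=A$ and $D=1$.** Put $X=K/S$. The natural map $H\cap K\to X$ is an isomorphism, so the rule $\varphi(hS)=\pi(h)$, for $h\in H\cap K$, defines an epimorphism $\varphi\colon X\to A$. The cosets $h_kS$ are fixed, so $\varphi$ determines every $\pi(h_k)$. By the claim, any given epimorphism arises with probability at most $|T|^{-(n+1)}$.

To count the epimorphisms $\varphi\colon X\to A$, fix a chief series $1=X_0<X_1<\cdots$ of $X$, and take the least $j$ with $\varphi(X_j)\ne1$. Then $\varphi$ induces an isomorphism from $X_j/X_{j-1}$ onto a minimal normal subgroup of $A$, which must be $T$. This isomorphism determines how each $\varphi(x)$ acts on $T$ by conjugation, so it determines $\varphi$. There are at most $\log|X|$ choices for $j$, and at most $|\operatorname{Aut}T|$ for the isomorphism.

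By (2) and (F2), this event has probability at most
$$\frac{|\operatorname{Aut}T|\,\log|X|}{|T|^{n+1}}\le\frac{(\log|S|)^2}{|S|^{1/2}}\le20\,|T|^{-n/4}.$$
The last step uses $y^2\le20\cdot2^{y/4}$ for $y\ge0$.

**(c) $D$ is a proper subgroup of $T^n$ that projects onto every factor.** We use the elementary description of subdirect products of nonabelian simple groups [S, p. 328]. There is a partition of $\{1,\dots,n\}$ such that $D$ is the direct product of one diagonal subgroup
$$\{(t,t^{\alpha_2},\dots,t^{\alpha_b}):t\in T\},\qquad\alpha_2,\dots,\alpha_b\in\operatorname{Aut}T,$$
for each part, where $b$ is the size of the part.

The partition is invariant under $H$, and hence under the transitive group $L$. It is therefore determined by the part containing $1$, which leaves at most $2^n$ possibilities. Its parts have equal size and $D\ne S$, so it has $k\le n/2$ parts.

For a given partition there are $|\operatorname{Aut}T|^{n-k}$ candidates for $D$. Each has index $|T|^{n-k}$ in $S$, and is self-normalising in $S$ because $Z(T)=1$. By (1), $H$ normalises a given candidate with probability at most $|T|^{-2(n-k)}$. By (F2), this event has probability at most
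$$2^n\max_{k\le n/2}\left(\frac{|\operatorname{Aut}T|}{|T|^2}\right)^{n-k}\le2^n\,|T|^{-n/4}.$$

Adding the three bounds and using $20+2^n\le11\cdot2^n$, we obtain
$$\Pr(H\ne L)\le2^{1-n}z(T)+11\bigl(2|T|^{-1/4}\bigr)^n.$$
Since $|T|\ge60$, we have $2|T|^{-1/4}<3/4$, and the lemma follows. ∎

## 4. Proof of Theorem 1

Discard the terms of the tail above $N$, so that it reads $N=N_0>N_1>\dots>N_\ell=1$. Put $L_i=G/N_i$. For $i\ge1$, the factor $S_i=N_{i-1}/N_i$ is the unique minimal normal subgroup of $L_i$, since any other would give a chief series of $G$ with a different ending.

Let $e_i$ be the bound that Lemma 3 or Lemma 4 gives for $(L_i,S_i)$. It does not depend on $d$. Conditioning on the image of a random $d$-tuple in $L_i/S_i\cong L_{i-1}$ gives
$$P_d(L_{i-1})-P_d(L_i)\le e_i\,P_d(L_{i-1})\le e_i\,P_d(G/N).$$
Summing over $i$, we get
$$P_d(G)\ge\Bigl(1-\sum_{i=1}^\ell e_i\Bigr)P_d(G/N).\tag{3}$$
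Put $m=\lfloor\log|G/N|\rfloor$. It remains to bound $\sum e_i$ by a function of $m$ that tends to $0$.

**Abelian factors.** Every chief factor has order at least $2$, so $\log|L_i/S_i|\ge m+i-1$. The abelian factors therefore contribute at most
$$\sum_{k\ge m}2^{-\sqrt k/2}.\tag{4}$$
This is the tail of a convergent series, so it tends to $0$.

**Nonabelian factors.** Write these as $S_i=T_i^{n_i}$. We first show that the $n_i$ are distinct. Suppose that $S_i$ and $S_j$ are nonabelian, with $i<j$. Then $S_i$ is a chief factor of
$$L_j/S_j\le\operatorname{Out}T_j\wr\operatorname{Sym}(n_j).$$
The base group of this wreath product is soluble by (F2), so $|S_i|$ divides $n_j!$. Hence $p^{n_i}$ divides $n_j!$ for any prime $p$ dividing $|T_i|$. The exponent of $p$ in $n_j!$ is less than $n_j$, so $n_i<n_j$.

Next, $L_i$ embeds in $\operatorname{Aut}S_i$, so (2) gives $n_i\log|T_i|\ge\sqrt m$. Thus $\log|T_i|\ge m^{1/4}$ or $n_i\ge m^{1/4}$. Since the $n_i$ are distinct and $\sum_{n\ge1}(3/4)^{n-1}=4$, the nonabelian factors contribute at most
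$$4\sup_{\log|T|\ge m^{1/4}}\eta(T)\;+\;\Bigl(\sup_T\eta(T)\Bigr)\sum_{n\ge m^{1/4}}(3/4)^{n-1}.$$
Both terms tend to $0$ as $m\to\infty$. With (3) and (4), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

Keep the notation of Section 4. All implied constants are absolute. The abelian contribution (4) is at most
$$2^{-\sqrt m/4}\sum_{k\ge0}2^{-\sqrt k/4}=O\bigl(2^{-\sqrt m/4}\bigr).$$

For the nonabelian factors, note that $z(T)\,|\operatorname{Out}T|$ is bounded. For groups of Lie type, this follows from the bound on $z(T)$ in Section 2 and from $|\operatorname{Out}T|=O(r\log q)$. For all other $T$ we have $|\operatorname{Out}T|\le4$. (See [At] for both facts about $\operatorname{Out}T$.) Together with (F2), this gives $\eta(T)=O(|\operatorname{Out}T|^{-1/2})$.

Put $u_i=\log|\operatorname{Out}T_i|$. Then
$$m\le\log|L_i/S_i|\le n_iu_i+n_i\log n_i\le(n_i+u_i)^2.$$
Since $2^{-1/2}<3/4$, it follows that
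$$e_i=O\bigl((3/4)^{n_i+u_i}\bigr)=O\bigl((3/4)^{n_i/2}\,(3/4)^{\sqrt m/2}\bigr).$$
The $n_i$ are distinct and $(3/4)^{1/2}<2^{-1/5}$, so these terms sum to $O(2^{-\sqrt m/5})$. The inequality in Theorem 2 now follows from (3).

For the last assertion, let $G=\mathrm{AGL}_n(2)$ with $n\ge3$, and let $N=\mathbb F_2^n$ be its unique minimal normal subgroup. The simple group $G/N$ is $2$-generated, so $P_2(G/N)>0$. Each generating pair of $G/N$ has $4^n$ lifts to $G$. The $2^n$ point stabilisers are distinct complements to $N$, and each is generated by one of these lifts. Hence
$$P_2(G)\le(1-2^{-n})\,P_2(G/N).$$
Since $|G/N|\ge2^{n(n-1)}$, we have $2^{-n}\ge\frac12\,2^{-\sqrt{\log|G/N|}}$. Letting $n\to\infty$ completes the proof. ∎

In particular, the least admissible integer $c$ in Theorem 1 satisfies $\log c=\Theta\bigl(\log^2(1/\varepsilon)\bigr)$ as $\varepsilon\to0$.
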